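\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Intermediate growth and Bakry--\'Emery curvature of weighted graphs and connection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonnegative Ricci curvature forces polynomial volume growth, and two discrete versions of this principle have recently been proved for random walks whose nonzero transition rates are bounded below. For Ollivier curvature nothing else is needed. For Bakry--\'Emery curvature the known theorem also requires the vertex measure to be bounded above and below. We show that the principle is false without this requirement. There is a reversible walk with rates bounded below and positive Bakry--\'Emery curvature at every vertex, on a bounded-degree graph whose balls of radius $R$ contain at least $\exp(c\sqrt R/\log R)$ vertices. In the other direction, we prove that nonnegative Bakry--\'Emery curvature forces subexponential growth for all walks with rates bounded below, with no condition on the measure and without reversibility. If the underlying graph is vertex-transitive, then it is quasi-isometric to some $\Z^k$, even when the rates have no symmetry. Finally, over expanders and over all other vertex-transitive graphs, every nonnegatively curved connection has a spectral gap that does not depend on its dimension.
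\end{abstract}

\section{Introduction}
This paper asks which graphs can carry nonnegative Bakry--\'Emery curvature.

The condition $CD(0,\infty)$ of Bakry and \'Emery \cite{BE85} expresses nonnegative Ricci curvature through the Laplacian alone, so it makes sense on graphs \cite{LY10}. On a weighted graph it says that a certain curvature matrix is positive semidefinite at every vertex \cite{CKLP,Sic}. Hu and Liu \cite{HL} extended this description to the connection graphs of \cite{LMP}, and interpreted the matrices in terms of a curvature tensor and a metric tensor. In this picture the graph plays the role of a manifold, and the transition rates $p_{xy}$ play the role of a metric. We call the rates \emph{$\alpha$-elliptic} if
\begin{equation}\label{eq:elliptic}
p_{xy}\geq\alpha>0\ \text{ whenever } x\sim y,\qquad \sum_y p_{xy}\leq 1\ \text{ for all } x.
\end{equation}
Throughout, $|B_R(x)|$ is the number of vertices in a ball, which does not depend on the rates.

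Cushing, Liu and Peyerimhoff \cite[Conjectures 9.10 and 9.11]{CLP} conjectured that unweighted graphs of bounded degree satisfying $CD(0,\infty)$ have polynomial growth and cannot form expanders. Salez \cite{Salez} proved the second statement. After work of M\"unch \cite{Munch}, Pajot and Russ \cite{PR}, and Blachar, Pajot and Salez \cite{BPS}, the first was proved by Guo, Huang and Huang \cite{GHH}. The closest result to ours is due to Ding, Liu and Zhou \cite{DLZ1}. If an $\alpha$-elliptic weighted graph of maximal degree $D$ satisfies $CD(0,\infty)$, and its vertex measure satisfies $\sup\mu/\inf\mu\leq\kappa$, then
\[|B_R(x)|\leq C(\alpha,\kappa)R^{\lfloor D/2\rfloor}\qquad\text{for } R\geq1.\]
For Ollivier curvature, the same authors \cite[Theorem 2.1]{DLZ2} showed that the measure is irrelevant: a graph that carries $\alpha$-elliptic rates of nonnegative Ollivier curvature satisfies $|B_R(x)|\leq(1+R)^{2/\alpha}$. See also \cite{BCH}.

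One may therefore expect that the condition on $\mu$ can be dropped for Bakry--\'Emery curvature as well.

We show that it cannot. We construct an elliptic weighted graph with positive Bakry--\'Emery curvature at every vertex and
\[|B_R(o)|\geq \exp\big(c\sqrt R/\log R\big)\qquad\text{for all large } R\]
(see Theorem \ref{thm:example}). By the two results just quoted, this graph has no elliptic rates of nonnegative Ollivier curvature, and no elliptic weights satisfying $CD(0,\infty)$ with $\sup\mu/\inf\mu<\infty$. It is a thickened binary tree immersed in $\Z^2$, on which the walk drifts towards the root. Where the thickness is $W$, one branching is paid for by an increase of order $1/W$ in the drift, and these increases can be summable. The combinatorial defects all lie on the boundary, where a thin layer of positive curvature absorbs them.

We then prove that exponential growth is impossible. Every graph that carries $\alpha$-elliptic rates satisfying $CD(0,\infty)$ has
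\[|B_R(x)|\leq e^{o(R)},\]
uniformly in the graph and in $x$ (see Theorem \ref{thm:growth}). Reversibility is not needed. The difficulty is that a walk with drift may never visit most of a ball, so its heat kernel does not see the size of the ball. We argue instead by induction on the number of independent \emph{linear functions}, that is, functions $g$ with $\Gamma_2(g)=0$ and constant Laplacian. A commutator identity shows that they are almost affine along random geodesics (see Proposition \ref{prop:straight}). We do not close the gap between the two growth rates above.

Intermediate growth does not occur on homogeneous graphs. A vertex-transitive graph that carries any elliptic rates satisfying $CD(0,\infty)$ is quasi-isometric to $\Z^k$ (see Theorem \ref{thm:transitive}). The rates need not be invariant under any automorphism.

Hu and Liu \cite[Section 8]{HL} found an infinite connection graph with uniformly positive curvature. Their example grows linearly. In fact, even expanders can carry positively curved connections (see Example \ref{ex:line}). We show that this happens only for connections whose Laplacian has a definite spectral gap (see Theorem \ref{thm:connection}).

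The sections are arranged as follows.\\
$\bullet$ Section \ref{sec:pre}: Connection graphs, curvature and local limits.\\
$\bullet$ Section \ref{sec:linear}: Linear functions and random geodesics.\\
$\bullet$ Section \ref{sec:growth}: Subexponential growth.\\
$\bullet$ Section \ref{sec:transitive}: Vertex-transitive graphs and connection graphs.\\
$\bullet$ Section \ref{sec:example}: A positively curved weighted graph of intermediate growth.\\
$\bullet$ Appendix \ref{sec:appendix}: Explicit calculation of $\Gamma_2$ on a lattice domain.\\
$\bullet$ Appendix \ref{sec:notation}: List of notation.

\section{Preliminaries}\label{sec:pre}
This section fixes notation and collects the standard facts that we use.

\subsection{Weighted graphs and connection graphs}
All graphs are simple, connected and locally finite. We write $d(x,y)$ for the graph distance and $B_R(x)$ for the closed ball. A \emph{weighted graph} $G=(V,w,\mu)$ has symmetric edge weights $w$, a positive vertex measure $\mu$, and rates $p_{xy}=w_{xy}/\mu_x$. More generally, an \emph{$\alpha$-elliptic graph} is a graph with arbitrary rates on its oriented edges satisfying \eqref{eq:elliptic}. These rates need not be reversible. The degrees of such a graph are at most $D:=\lfloor1/\alpha\rfloor$.

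A \emph{connection graph} $(G,\sigma)$ is a weighted graph with matrices $\sigma_{xy}=\sigma_{yx}^{-1}$ in $O(d)$ or $U(d)$ on its oriented edges. For scalar and vector valued functions respectively, we set
\[\Delta f(x)=\sum_yp_{xy}(f(y)-f(x)),\qquad \Delta^\sigma f(x)=\sum_yp_{xy}(\sigma_{xy}f(y)-f(x)).\]

\subsection{Bakry--\'Emery curvature}
For real functions $f,g$, let
\begin{align*}
2\Gamma(f,g)(x)&=\sum_yp_{xy}(f(y)-f(x))(g(y)-g(x)),\\
2\Gamma_2(f,g)&=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(\Delta f,g).
\end{align*}
We abbreviate $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\Gamma_2(f,f)$. The \emph{curvature} at $x$ is the largest $K$ such that $\Gamma_2(f)(x)\geq K\Gamma(f)(x)$ for all $f$. The condition $CD(K,\infty)$ means that the curvature is at least $K$ everywhere.

Following \cite{LMP}, the condition $CD^\sigma(K,\infty)$ is defined in the same way from
\[2\Gamma^\sigma(f)(x)=\sum_yp_{xy}|\sigma_{xy}f(y)-f(x)|^2,\qquad 2\Gamma_2^\sigma(f)=\Delta\Gamma^\sigma(f)-2\operatorname{Re}\Gamma^\sigma(f,\Delta^\sigma f).\]
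Put $D_x=\sum_yp_{xy}$. Expanding the definition and completing the square gives
\begin{align}
4\Gamma_2^\sigma(f)(x)={}&\sum_{y,z}p_{xy}p_{yz}|\sigma_{xy}\sigma_{yz}f(z)-2\sigma_{xy}f(y)+f(x)|^2\notag\\
&-\sum_yp_{xy}(D_x+D_y)|\sigma_{xy}f(y)-f(x)|^2+2|\Delta^\sigma f(x)|^2.\label{eq:Gamma2}
\end{align}
The scalar case is $\sigma\equiv1$.

On an $\alpha$-elliptic graph we have $|f(y)-f(x)|^2\leq2\Gamma(f)(x)/\alpha$ for $x\sim y$. A $1$-Lipschitz function satisfies $\Gamma(f)\leq1/2$ and $|\Delta f|\leq1$. Hence the heat semigroup $P_t=e^{t\Delta}$ acts on Lipschitz functions through its power series. The next proposition is well known \cite{LL,Hua}. We recall the proof to show that it does not use reversibility.

\begin{proposition}\label{prop:gradient}
On an elliptic graph satisfying $CD(0,\infty)$, we have $\Gamma(P_tf)\leq P_t\Gamma(f)$ for Lipschitz $f$, and $2t\,\Gamma(P_tf)\leq\|f\|_\infty^2$ for bounded $f$. In particular, bounded harmonic functions are constant.
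\end{proposition}
\begin{proof}
The function $s\mapsto P_s\Gamma(P_{t-s}f)$ has derivative $2P_s\Gamma_2(P_{t-s}f)\geq0$. The function $s\mapsto P_s((P_{t-s}f)^2)$ has derivative $2P_s\Gamma(P_{t-s}f)\geq2\Gamma(P_tf)$. Integrate both over $[0,t]$. For the last claim, let $t\to\infty$.
\end{proof}

\subsection{Local limits}
Rooted $\alpha$-elliptic graphs $(G_n,x_n)$ \emph{converge locally} to $(G,x)$ if, for every $r$, the balls $B_r(x_n)$ can eventually be identified with $B_r(x)$ in such a way that the rates converge. By a diagonal argument, the isomorphism classes of rooted $\alpha$-elliptic graphs form a compact metrizable space. This remains true if we add a fixed number of uniformly Lipschitz functions that vanish at the root. A class of $\alpha$-elliptic graphs is \emph{closed} if it contains all local limits of its members, for all choices of roots. The condition $CD(0,\infty)$ passes to local limits.

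\section{Linear functions and random geodesics}\label{sec:linear}
In this section, $G$ is an $\alpha$-elliptic graph satisfying $CD(0,\infty)$. We describe its flat directions and show that geodesics are straight in these directions.

\begin{definition}
A Lipschitz function $g$ on $G$ is \emph{linear} if $\Delta g$ is constant and $\Gamma_2(g)\equiv0$.
\end{definition}

When $\Delta g=0$, these are the harmonic functions of constant gradient that are used in \cite{DLZ1}. Here the constant $\Delta g$ records the drift.

The form $\Gamma_2$ is positive semidefinite at every vertex. So a linear function satisfies $\Gamma_2(g,f)=0$ for every $f$, that is,
\begin{equation}\label{eq:killing}
\Delta\Gamma(g,f)=\Gamma(g,\Delta f).
\end{equation}
In particular, the linear functions form a vector space. If $f$ is Lipschitz and $\Delta f$ is constant, then $\Gamma(g,f)$ is bounded and harmonic, hence constant. Thus $\Gamma$ is an inner product on the linear functions modulo constants. It can be evaluated at a single vertex, so the dimension of this quotient is at most $D$.

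\begin{definition}
This dimension is the \emph{rank} of $G$. A \emph{$k$-frame} is a map $g=(g_1,\dots,g_k):V\to\R^k$ with linear components and $\Gamma(g_i,g_j)=\delta_{ij}$.
\end{definition}

A $k$-frame exists exactly when the rank is at least $k$, and it is $\sqrt{2/\alpha}$-Lipschitz. We allow $k=0$.

\begin{proposition}\label{prop:straight}
There is a constant $C_1=C_1(\alpha)$ with the following property. Let $g$ be a $k$-frame and let $d(x,z)=n\geq1$. Then there is a random geodesic $x=\gamma_0,\gamma_1,\dots,\gamma_n=z$ such that
\[\E\Big|g(\gamma_j)-g(\gamma_i)-\frac{j-i}{n}\big(g(z)-g(x)\big)\Big|\leq C_1\sqrt{j-i}\qquad\text{for }0\leq i\leq j\leq n.\]
\end{proposition}

We first prepare an algebraic lemma. Fix $z$. Let $Z(x)$ be the sum, over all geodesics from $x$ to $z$, of the product of the rates along the geodesic, with $Z(z)=1$. Write $x\to y$ if $y\sim x$ and $d(y,z)=d(x,z)-1$.

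\begin{lemma}\label{lem:commutator}
Let $g$ be linear. For every $x\neq z$,
\begin{equation}\label{eq:bridge}
\sum_{y:\,x\to y}\frac{p_{xy}Z(y)}{Z(x)}\big(g(y)-g(x)\big)=\frac{g(z)-g(x)}{d(x,z)}.
\end{equation}
Moreover, at every vertex $x$,
\begin{equation}\label{eq:symmetric}
\sum_yp_{xy}p_{yx}\big(g(y)-g(x)\big)=0.
\end{equation}
\end{lemma}
\begin{proof}
Regard $g$ as a multiplication operator and put $A=\Delta\circ g-g\circ\Delta$. Its matrix entries are $A(x,y)=p_{xy}(g(y)-g(x))$, and $Af=(\Delta g)f+2\Gamma(g,f)$. By \eqref{eq:killing}, $A$ commutes with $\Delta$. The $(x,x)$ entry of $A\Delta=\Delta A$ gives \eqref{eq:symmetric}. We also obtain
\[\Delta^n\circ g-g\circ\Delta^n=\sum_{i=0}^{n-1}\Delta^iA\Delta^{n-1-i}=nA\Delta^{n-1}.\]
Take $n=d(x,z)$ and compare the $(x,z)$ entries. We have $\Delta^n(x,z)=Z(x)$. For $y\sim x$, the entry $\Delta^{n-1}(y,z)$ equals $Z(y)$ if $x\to y$, and vanishes otherwise. This gives \eqref{eq:bridge}.
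\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:straight}]
Let $\gamma$ be the Markov chain that makes the step $x\to y$ with probability $p_{xy}Z(y)/Z(x)$. This is the usual geodesic bridge of the walk, see \cite{Leo}. For $j<n$, put
\[v_j=\frac{g(z)-g(\gamma_j)}{n-j},\qquad \xi_j=g(\gamma_{j+1})-g(\gamma_j)-v_j.\]
By \eqref{eq:bridge}, the $\xi_j$ are martingale differences. They are bounded by $b:=2\sqrt{2/\alpha}$. For $j<n-1$ we have $v_{j+1}=v_j-\xi_j/(n-j-1)$. Hence
\[\E|v_j-v_0|^2\leq b^2\sum_{r\geq n-j}r^{-2}\leq\frac{2b^2}{n-j}.\]
The vector to be estimated is $\sum_{i\leq r<j}\xi_r+\sum_{i\leq r<j}(v_r-v_0)$. Its $L^2$ norm is at most
\[b\sqrt{j-i}+\sqrt2\,b\sum_{i\leq r<j}(n-r)^{-1/2}\leq4b\sqrt{j-i}.\qedhere\]
\end{proof}

\section{Subexponential growth}\label{sec:growth}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:growth}
For all $\alpha,\eps>0$ there is $R_0$ such that every $\alpha$-elliptic graph satisfying $CD(0,\infty)$ has
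\[|B_R(x)|\leq e^{\eps R}\qquad\text{for all } x\in V\text{ and } R\geq R_0.\]
\end{theorem}

The main step concerns two distant vertices on which a $k$-frame takes nearly the same value. We show that they can be joined by a path along most of which the graph looks like a graph of higher rank.

Fix a closed class $\cC$ of $\alpha$-elliptic graphs satisfying $CD(0,\infty)$, integers $k,r\geq0$, and $\eps\in(0,1)$. A vertex $x$ is \emph{good} if $B_r(x)$, as a rooted graph without rates, is isomorphic to an $r$-ball in some member of $\cC$ of rank greater than $k$. Otherwise $x$ is \emph{bad}. Give an edge the length $\eps$ if both of its ends are good, and the length $1$ otherwise. Let $d_\eps$ be the resulting path metric.

\begin{proposition}\label{prop:key}
There are $C_2=C_2(\alpha)$ and $n_0=n_0(\cC,k,r,\eps)$ such that, for every $G\in\cC$ and every $k$-frame $g$ on $G$,
\[d_\eps(x,z)\leq|g(x)-g(z)|+C_2\,\eps\,d(x,z)\qquad\text{whenever } d(x,z)\geq n_0.\]
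\end{proposition}

Two lemmas precede the proof. In both, $G\in\cC$ and $g$ is a $k$-frame on $G$. Let $\mathcal B$ be the set of vertices within distance $1$ of a bad vertex.

\begin{lemma}\label{lem:dichotomy}
At least one of the following holds.
\begin{itemize}
\item[(i)] Every Lipschitz function with constant Laplacian lies in the span of $1,g_1,\dots,g_k$.
\item[(ii)] $P_t1_{\mathcal B}\to0$ pointwise as $t\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the subharmonicity of the squared gradient, as is done for harmonic functions of linear growth on manifolds \cite{CCM}. Suppose that $F$ violates (i). The functions $\Gamma(F,g_i)$ are constant. After subtracting a combination of the $g_i$, we may assume that they vanish. The function $u=\Gamma(F)$ is bounded, its supremum $S$ is positive, and $\Delta u=2\Gamma_2(F)\geq0$. So $P_tu$ increases to a bounded harmonic function that lies between $u$ and $S$. This function is constant, and hence equals $S$. Therefore $P_t(S-u)\to0$.

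We claim that $P_1(S-u)\geq\delta$ on $\mathcal B$ for some $\delta>0$. If not, choose $x_n\in\mathcal B$ with $P_1(S-u)(x_n)\to0$. By ellipticity, $S-u\to0$ uniformly on $B_s(x_n)$ for every $s$. Pass to a local limit $(G',x',g',F')$ of $(G,x_n,g-g(x_n),F-F(x_n))$. Then $\Gamma(F')\equiv S$ and $\Delta F'$ is constant, so $F'$ is linear. It is orthogonal to the $k$-frame $g'$. Thus $G'\in\cC$ has rank greater than $k$. But then all vertices of $B_1(x_n)$ are good for infinitely many $n$, a contradiction.

It follows that $\delta P_t1_{\mathcal B}\leq P_{t+1}(S-u)\to0$.
\end{proof}

For $x,x'\in V$, define
\[T_t(x,x')=\sup\{P_tf(x)-P_tf(x'):\ f\text{ is $1$-Lipschitz for } d_\eps\}.\]
Since $d_\eps\leq d$, Proposition \ref{prop:gradient} gives $0\leq T_t(x,x')\leq\alpha^{-1/2}d(x,x')$.

\begin{lemma}\label{lem:transport}
We have $\limsup_{t\to\infty}T_t(x,x')\leq|g(x)-g(x')|+\alpha^{-1/2}\eps\,d(x,x')$.
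\end{lemma}
\begin{proof}
Let $t_n\to\infty$, and let $f_n$ be $1$-Lipschitz for $d_\eps$. After passing to a subsequence, $P_{t_n}f_n-P_{t_n}f_n(x)$ converges pointwise to a function $F$ with $\Gamma(F)\leq1/2$. It suffices to bound $F(x)-F(x')$.

Since $|\Delta f_n|\leq1$, Proposition \ref{prop:gradient} gives $\Gamma(\Delta P_{t_n}f_n)\leq1/(2t_n)$. So $\Delta F$ is constant. In case (i) of Lemma \ref{lem:dichotomy}, $F=\langle a,g\rangle+\mathrm{const}$ with $|a|^2=\Gamma(F)\leq1/2$. In case (ii), we use $2\Gamma(f_n)\leq\eps^2+1_{\mathcal B}$. Proposition \ref{prop:gradient} then gives $2\Gamma(F)\leq\eps^2$, so $F$ is $\alpha^{-1/2}\eps$-Lipschitz. The bound holds in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $C_2=\alpha^{-1/2}+C_1+1$ and $m=\lceil\eps^{-2}\rceil$. Suppose that the inequality fails for a sequence $(G_j,g^{(j)},x_j,z_j)$ with $n_j=d(x_j,z_j)\to\infty$. We may assume that $|g^{(j)}(x_j)-g^{(j)}(z_j)|/n_j$ converges to a number $s$.

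Let $\mathcal X$ be the compact space of quadruples $(G,x,x',g)$ in which $G\in\cC$, $d(x,x')\leq m$, and $g$ is a $k$-frame with $g(x)=0$. For fixed $t$, the function $T_t$ is upper semicontinuous on $\mathcal X$. Indeed, along a convergent sequence of quadruples, nearly optimal functions that vanish at the root have a convergent subsequence. The limit is $1$-Lipschitz for $d_\eps$, because the edge lengths are locally determined. The values of $P_tf$ converge, because $\Delta^nf$ is locally determined and $|\Delta^nf|\leq2^{n-1}$ for $n\geq1$.

Let $\gamma$ be the random geodesic from $x_j$ to $z_j$ given by Proposition \ref{prop:straight}. Independently, choose $i$ uniformly from $\{0,\dots,\lfloor n_j/m\rfloor-1\}$. Let $\nu_j$ be the law of
\[\big(G_j,\ \gamma_{im},\ \gamma_{(i+1)m},\ g^{(j)}-g^{(j)}(\gamma_{im})\big)\in\mathcal X.\]
We may assume that $\nu_j\to\nu$ weakly. Proposition \ref{prop:straight} gives
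\begin{equation}\label{eq:blocks}
\int|g(x)-g(x')|\,d\nu\leq ms+C_1\sqrt m.
\end{equation}
The function $f=d_\eps(\cdot,z_j)$ satisfies $|P_tf-f|\leq t$. Sum the increments of $P_tf$ over the blocks of length $m$ of $\gamma$, and take expectations. This gives
\[d_\eps(x_j,z_j)\leq2t+m+\frac{n_j}{m}\int T_t\,d\nu_j.\]
By upper semicontinuity, $\limsup_jd_\eps(x_j,z_j)/n_j\leq m^{-1}\int T_t\,d\nu$ for every $t$. Now let $t\to\infty$ through the integers. The functions $T_t$ are uniformly bounded, so Fatou's lemma, Lemma \ref{lem:transport} and \eqref{eq:blocks} yield
\[\limsup_j\frac{d_\eps(x_j,z_j)}{n_j}\leq s+\frac{C_1}{\sqrt m}+\alpha^{-1/2}\eps\leq s+(C_2-1)\eps.\]
This contradicts the choice of the sequence.
\end{proof}

We can now count vertices.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $\cC$ be the class of all $\alpha$-elliptic graphs satisfying $CD(0,\infty)$. We prove the theorem for its members of rank at least $k$, by downward induction on $k$. For $k>D$ there are no such members. The case $k=0$ is the theorem.

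Assume the statement for $k+1$, and let $\eps\in(0,1)$. Choose $r\geq1$ such that $r$-balls in members of rank greater than $k$ have at most $e^{\eps r}$ vertices. Then $|B_r(v)|\leq e^{\eps r}$ for every good vertex $v$. Below, $C$ depends only on $\alpha$, and $R$ is large in terms of $\alpha$ and $\eps$.

Let $g$ be a $k$-frame on $G\in\cC$. Partition a ball $B_R(o)$ into at most $(CR)^k$ classes, according to the unit cube of $\R^k$ that contains the value of $g$. Fix a class and a vertex $x$ in it. By Proposition \ref{prop:key}, every $z$ in this class satisfies
\[d_\eps(x,z)\leq n_0+\sqrt k+2C_2\eps R\leq C\eps R.\]
So there is a path from $x$ to $z$ with at most $CR$ edges, of which at most $C\eps R$ have a bad end.

Consider the Markov chain that jumps from a good vertex $v$ to a uniform point of $B_r(v)$, and from a bad vertex $v$ to a uniform point of $B_1(v)$. It can follow our path by advancing $r$ steps, or to the end, from each good vertex, and one step from each bad vertex. Hence, started at $x$, it is at $z$ at some fixed time at most $CR$ with probability at least
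\[e^{-\eps(CR+r)}(D+1)^{-C\eps R}.\]
At each time the probabilities of all vertices sum to $1$. Therefore
\[|B_R(o)|\leq(CR)^k(CR+1)\,e^{\eps(CR+r)}(D+1)^{C\eps R}.\]
Since $C$ does not depend on $\eps$, this completes the induction.
\end{proof}

\section{Vertex-transitive graphs and connection graphs}\label{sec:transitive}
We first apply Proposition \ref{prop:key} to graphs on which every local limit is the graph itself.

\begin{theorem}\label{thm:transitive}
If a vertex-transitive graph $G$ carries elliptic rates satisfying $CD(0,\infty)$, then $G$ is quasi-isometric to $\Z^k$ for some $k\geq0$.
\end{theorem}
\begin{proof}
Let the given rates be $\alpha$-elliptic. Let $\cC$ consist of $G$ with all $\alpha$-elliptic rates that satisfy $CD(0,\infty)$. By transitivity, $\cC$ is closed. Choose a member of maximal rank $k$, and a $k$-frame $g$ on it. Every vertex is bad, so $d_\eps=d$. Proposition \ref{prop:key} with $\eps=1/(2C_2)$ gives
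\[d(x,z)\leq2|g(x)-g(z)|+n_0\qquad\text{for all } x,z.\]
Since $g$ is Lipschitz, it is a quasi-isometric embedding into $\R^k$.

It remains to show that the image is coarsely dense. Given $a\in\R^k$, choose $x$ that minimizes $|g(x)-a|$. Write $a-g(x)=se$ with $s\geq0$ and $|e|=1$. The function $f=\langle e,g\rangle$ is linear and $\Gamma(f)=1$. So $|f(y)-f(x)|\geq1$ for some $y\sim x$. By \eqref{eq:symmetric},
\[\sum_yp_{xy}p_{yx}(f(y)-f(x))_+=\frac12\sum_yp_{xy}p_{yx}|f(y)-f(x)|\geq\frac{\alpha^2}{2}.\]
Hence some neighbor $y$ has $f(y)-f(x)\geq\alpha^2/2$. By minimality,
\[s^2\leq|g(y)-a|^2\leq s^2-\alpha^2s+2/\alpha,\]
so $s\leq2/\alpha^3$.
\end{proof}

\begin{remark}
A finitely generated group that is quasi-isometric to $\Z^k$ is virtually abelian, see \cite{Shalom}. So no Cayley graph of any other group carries elliptic rates satisfying $CD(0,\infty)$. This includes the discrete Heisenberg group and all groups of intermediate growth.
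\end{remark}

We turn to connection graphs. The bottom of the spectrum of $-\Delta^\sigma$ is
\[\lambda^\sigma=\inf_f\frac{\sum_x\mu_x\Gamma^\sigma(f)(x)}{\sum_x\mu_x|f(x)|^2},\]
where $f\neq0$ has finite support.

\begin{theorem}\label{thm:connection}
Fix $\alpha>0$, and consider connections $\sigma$ of any dimension over $\alpha$-elliptic weighted graphs.
\begin{itemize}
\item[(i)] For every $\eps>0$ there are $R\geq1$ and $\delta>0$ with the following property. If $|B_R(x)|>e^{\eps R}$ for all $x$, then $CD^\sigma(-\delta,\infty)$ implies $\lambda^\sigma>\delta$.
\item[(ii)] Let $G$ be vertex-transitive and not quasi-isometric to any $\Z^k$. Then there is $\delta=\delta(G,\alpha)>0$ such that $CD^\sigma(-\delta,\infty)$ implies $\lambda^\sigma>\delta$, for all $\alpha$-elliptic weights on $G$.
\end{itemize}
\end{theorem}

The proof reduces to the scalar case through the next lemma.

\begin{lemma}\label{lem:limit}
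Let $(G_n,\sigma_n)$ be connection graphs over $\alpha$-elliptic weighted graphs. Suppose that $CD^{\sigma_n}(-\delta_n,\infty)$ holds and that $\lambda^{\sigma_n}\leq\delta_n$, where $0<\delta_n\to0$. Then some local limit of the $G_n$ satisfies $CD(0,\infty)$.
\end{lemma}
\begin{proof}
Choose $f_n$ with Rayleigh quotient at most $2\delta_n$. If $d(x,y)\leq r$, then $\mu_x\leq\alpha^{-r}\mu_y$. Hence, with $C_r$ depending only on $r$ and $\alpha$,
\[\sum_x\mu_x\sum_{y\in B_r(x)}\Gamma^{\sigma_n}(f_n)(y)\leq C_r\delta_n\sum_x\mu_x|f_n(x)|^2.\]
So at some vertex $x$ with $f_n(x)\neq0$, the inner sum is at most $C_r\delta_n|f_n(x)|^2$. Let $r$ tend to infinity slowly with $n$, and rescale $f_n$. We obtain roots $x_n$ such that, on every ball $B_s(x_n)$ of fixed radius, $|f_n|\to1$ and $|(\sigma_n)_{yz}f_n(z)-f_n(y)|\to0$ for all edges. Pass to a local limit. For a real function $u$ on a ball of the limit, \eqref{eq:Gamma2} gives $\Gamma_2^{\sigma_n}(uf_n)\to\Gamma_2(u)$, while $\Gamma^{\sigma_n}(uf_n)$ stays bounded. Hence $\Gamma_2(u)\geq0$.
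\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connection}]
In (i), take $R\geq R_0(\alpha,\eps)$ from Theorem \ref{thm:growth}. If no $\delta$ works, then Lemma \ref{lem:limit} produces a graph that contradicts Theorem \ref{thm:growth}. In (ii), it produces rates on $G$ that contradict Theorem \ref{thm:transitive}.
\end{proof}

The growth hypothesis in (i) holds for all large members of an expander family. The trivial connection on a finite graph has $\lambda^\sigma=0$. So large expanders carry no $\alpha$-elliptic weights of curvature at least $-\delta$. Connections with a spectral gap behave differently.

\begin{example}\label{ex:line}
Let $G$ be the line graph of a $10$-regular graph, with all rates equal to $1$ and $\sigma\equiv-1$. We claim that $CD^\sigma(2,\infty)$ holds. Related curvature computations for amply regular graphs appear in \cite{CHLZ}.

The neighbors of $x$ form two cliques of size $9$. Put $u_y=-f(y)-f(x)$. Let $u$ have the means $a+b$ and $a-b$ on the two cliques, and let $u^\circ$ be the remainder. Then $|u|^2=|u^\circ|^2+18(a^2+b^2)$. In the first sum of \eqref{eq:Gamma2}, the paths with $z=x$ contribute $4|u|^2$. The paths with $y,z$ in the same clique contribute
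\[\sum(u_z+2u_y+2f(x))^2=36|u^\circ|^2+72\sum_\pm\big(3(a\pm b)+2f(x)\big)^2\geq36|u^\circ|^2+1296\,b^2.\]
Discarding all other paths, we get
\[4\Gamma_2^\sigma(f)(x)\geq36|u^\circ|^2+1296\,b^2-32|u|^2+2(18a)^2\geq4|u|^2=8\Gamma^\sigma(f)(x).\]
Dividing the rates by $18$ makes them elliptic. Thus expanders, and vertex-transitive graphs of exponential growth, can carry connections of uniformly positive curvature.
\end{example}

\section{A positively curved weighted graph of intermediate growth}\label{sec:example}
We finish by showing that Theorem \ref{thm:growth} cannot be improved to polynomial growth, even for reversible rates.

\begin{theorem}\label{thm:example}
There are $\alpha,c>0$ and an $\alpha$-elliptic weighted graph $G=(V,w,\mu)$ with positive Bakry--\'Emery curvature at every vertex, such that for every $o\in V$,
\[|B_R(o)|\geq\exp\big(c\sqrt R/\log R\big)\qquad\text{for all large } R.\]
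\end{theorem}

We prepare three ingredients: a branching surface, two kernels, and a curvature estimate for lattice domains. In this section, $x$ and $y$ are coordinates, and vertices are called $\xi$ and $\zeta$.

\begin{lemma}\label{lem:surface}
There are a surface $\Sigma$, a local diffeomorphism $(t,z):\Sigma\to\R^2$, smooth functions $\Theta$ and $\Xi$ on $\Sigma$, and a constant $c_0>0$, such that $\Omega=\{\Xi\leq0\}$ has the following properties.
\begin{itemize}
\item[(i)] The part of $\Omega$ with $t\leq0$ is a half strip. For $t\geq0$, the level $t$ of $\Omega$ consists of at least $2^{\lfloor t\rfloor}$ intervals, each of length at least $c_0$.
\item[(ii)] Every point of $\Omega$ is the center of a coordinate disc of radius $c_0$. On these discs, $z$, $\Theta$, $\Xi$ and their derivatives up to order two are uniformly bounded.
\item[(iii)] We have $\Theta_z\geq c_0$ on $\Omega$. Where $-c_0\leq\Xi\leq0$, we have $\Xi_t+(\Theta+s)\Xi_z\geq c_0$ for all $|s|\leq4$.
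\end{itemize}
\end{lemma}
\begin{proof}
We first build a block over $0\leq t\leq1$ such that $\Theta_z>0$ and the vector field $(1,\Theta)$ points strictly outwards along its sides. For $0\leq t\leq0.6$, the block is
\[\{(t,z):\ |z|\leq1,\ t-1/4\leq z^2\}.\]
The field $(1,z)$ points outwards along $|z|=1$. It also does so along the parabola, where $1-2z^2>0$.

For $t>1/4$ there are two branches, each of the form $l(t)\leq z\leq r(t)$. Continue each branch in its own copy of the plane, using smooth functions $l<r$ with $l=-1$ and $r=1$ for $t\geq0.8$. Choose a smooth function $\omega:\R\to[0,1]$ that equals $1$ on $[0.6,0.8]$ and is supported in $(0.5,0.9)$. Put $\Theta=z$ for $t\leq0.5$. On each branch put
\[\Theta=(1-\omega(t))\,z+\omega(t)\Lambda\Big(z-\frac{l(t)+r(t)}2\Big).\]
Then $\Theta_z>0$. Pointing outwards means that $\Theta(t,r)>r'$ and $\Theta(t,l)<l'$, and these conditions are convex in $\Theta$. The function $z$ satisfies them wherever $\omega<1$. For large $\Lambda$, the function $\Lambda(z-(l+r)/2)$ satisfies them on $[0.5,0.9]$.

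Near each of its three ends, the block is the strip $|z|\leq1$ with $\Theta=z$. Start with the half strip $t\leq0$, $|z|\leq1$, $\Theta=z$, and attach a block. Then keep attaching a translated copy of the block to every free end. This defines $\Omega$. Let $\Sigma$ be a thin open neighborhood of it. Let $\Xi$ be a smooth defining function of $\Omega$ which is the same on all blocks, and which equals $z^2-1$ near their ends and on the half strip. Then $\Xi_t+\Theta\Xi_z>0$ on $\partial\Omega$.

Finally, replace $(z,\Theta)$ by $(Lz,L\Theta)$ with $L$ large. This leaves $\Theta_z$ and $\Xi_t+\Theta\Xi_z$ unchanged, and divides $\Xi_z$ by $L$. All claims now follow from the compactness of the block.
\end{proof}

Let $M_n$ be the $n$-fold convolution of the indicator function of $[-1/2,1/2]$. It is even, nonincreasing in $|s|$, and positive exactly on $(-n/2,n/2)$. It has variance $n/12$, and it is $C^2$ for $n\geq4$. By Poisson summation,
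\[\sum_{j\in\Z}P(j-\theta)M_n(j-\theta)=\int P(s)M_n(s)\,ds\]
for every polynomial $P$ of degree less than $n$. Define
\[\varphi=M_8,\qquad\psi(s)=19M_4(s)-9M_4(s-1)-9M_4(s+1).\]
Then $|\psi|$ is bounded by a constant multiple of $\varphi$. For all real $\theta$ and $i$,
\begin{equation}\label{eq:moments}
\begin{aligned}
&\sum_j\varphi(j-\theta)=1,&\qquad&\sum_j(j-i)^2\varphi(j-\theta)=(i-\theta)^2+\tfrac23,\\
&\sum_j\psi(j-\theta)=1,&&\sum_j(j-i)^2\psi(j-\theta)=(i-\theta)^2-\tfrac{53}3.
\end{aligned}
\end{equation}
Both kernels have mean $\theta$.

We next describe the local model. Fix an integer $J\geq5$. For $|j|\leq J$, put $e_j=(1,j)$, and let $\partial_j=\partial_x+j\partial_y$. Let $U$ be the disc of radius $10J$ about a point $\xi\in\Z^2$, and let $\xi\in V_0\subset U\cap\Z^2$. Let $q_j$ be positive $C^2$ functions on $U$, and let $0<\eta<1$. Join two points $\zeta$ and $\zeta-e_j$ of $V_0$ by an edge, with the rates
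\begin{equation}\label{eq:rates}
p_{\zeta,\,\zeta-e_j}=q_j(\zeta),\qquad p_{\zeta-e_j,\,\zeta}=\eta\,q_j(\zeta).
\end{equation}
For a linear form $\ell$ on $\R^2$, write $\beta=\ell(0,1)$ and define
\begin{equation}\label{eq:Q}
Q(\ell)=\sum_{i,j}q_i(\xi)\,\partial_iq_j(\xi)\,\big(\ell(e_i)^2-(j-i)^2\beta^2\big).
\end{equation}
Up to a constant factor, $Q$ is the leading part of the curvature tensor on affine functions. Put $\chi=0$ if $V_0=U\cap\Z^2$, and $\chi=1$ otherwise.

\begin{proposition}\label{prop:lattice}
There are $c,C>0$, depending only on $J$, with the following property. Suppose that $\eta,\rho\leq c$ and $|\theta|\leq J-4$, and that for all $j$:
\begin{itemize}
\item[(a)] $\frac12\leq q_j(\xi)/(\eta+\varphi(j-\theta))\leq2$;
\item[(b)] $|q_j-q_j(\xi)|\leq\rho\,q_j(\xi)$ on $U$;
\item[(c)] if $|j-\theta|<4$, $\zeta\in V_0$ and $\zeta-e_j\in U$, then $\zeta-e_j\in V_0$.
\end{itemize}
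Then the curvature at $\xi$ is positive, provided that
\begin{equation}\label{eq:criterion}
Q(\ell)>C\Big(\rho^2+\eta\chi+\max_j\sup_U|\nabla^2q_j|\Big)|\ell|^2\qquad\text{for all }\ell\neq0.
\end{equation}
\end{proposition}

The proof is given in Appendix \ref{sec:appendix}. The point of (c) is that only edges with rates of order $\eta$ are cut by the boundary. So the boundary costs only $O(\eta)$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take the surface of Lemma \ref{lem:surface}, and an integer $J\geq\sup|\Theta|+5$. In Steps 1--3, the constants $c$ and $C$ depend only on this surface and on $J$. We first choose $\delta>0$ small, and then $x_0$ large in terms of $\delta$.

\smallskip
\textbf{Step 1: The graph.} Put $\langle x\rangle=(x^2+x_0^2)^{1/2}$ and
\[W(x)=\langle x\rangle^{1/2}\log\langle x\rangle,\qquad\tau(x)=\int_0^x\frac{ds}{W(s)}.\]
As $x_0\to\infty$, the functions $1/W$, $W'$ and $WW''$ tend to $0$ uniformly, and $\int_\R W^{-2}\to0$. Introduce new local coordinates $(x,y)$ on $\Sigma$ by
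\[t=\tau(x),\qquad z=y/W(x).\]
The derivatives $\nabla$ and $\partial_j$ refer to these coordinates. Let $V$ be the set of points of $\Omega$ with $(x,y)\in\Z^2$. Each $\xi\in V$ is the center of a coordinate disc $U$ of radius $10J$. Join $\xi$ to those points $\xi\pm e_j$ of this disc that lie in $V$.

Put $\eta=\delta^3$ and $\Phi=W\Xi$. Define
\[h_0=\delta^{-7}\int_{-\infty}^x\frac{ds}{W(s)^2},\qquad h_1=\delta e^{\delta\Phi},\qquad h=h_0+h_1,\]
and
\[q_j=\eta+\varphi(j-\Theta)+h\,\psi(j-\Theta)\qquad(|j|\leq J).\]
The term $h_0$ will pay for the bending of the surface, and $h_1$ for its boundary. If $\xi$ has first coordinate $x$, set
\[\mu_\xi=\eta^x,\qquad w_{\xi,\,\xi-e_j}=\eta^xq_j(\xi).\]
The resulting rates are those in \eqref{eq:rates}.

\smallskip
\textbf{Step 2: The error terms.} Fix $\xi\in V$, and put $\theta=\Theta(\xi)$ and $V_0=V\cap U$. On $U$, the function $W$ varies by a factor of at most $2$. The chain rule gives
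\[|\nabla\Theta|\leq\frac CW,\qquad|\nabla^2\Theta|\leq\frac C{W^2},\qquad\nabla\Phi=\big(\Xi_t+W'(\Xi-z\Xi_z),\ \Xi_z\big),\qquad|\nabla^2\Phi|\leq\frac CW.\]
Lemma \ref{lem:surface}(iii) therefore implies
\begin{equation}\label{eq:outflow}
\partial_j\Phi\geq c_0/2\ \text{ on } U,\qquad\text{if }\Xi(\xi)\geq-c_0\text{ and }|j-\theta|<4.
\end{equation}
Since $|\nabla\Phi|\leq C$ and $\Phi(\xi)\leq0$, the function $h_1$ also varies by a factor of at most $2$ on $U$, and $0<h\leq3\delta$ there. So $|h\psi|\leq\varphi/2$. This proves (a), and shows that $q_j\geq\eta$.

If $\chi=0$, then (c) is trivial. If $\chi=1$, then $\Phi$ is positive somewhere in $U$, so $\Phi(\xi)\geq-C$. Then $\Xi(\xi)\geq-c_0$, and (c) follows from \eqref{eq:outflow}. In this case we also have $h_1(\xi)\geq\delta/2$. So in both cases $\eta\chi\leq2\delta^2h_1(\xi)$.

For large $x_0$, we have
\[|h_0'|\leq W^{-1},\qquad|h_0''|\leq W^{-2},\qquad|\nabla h_1|\leq C\delta h_1,\qquad|\nabla^2h_1|\leq C\delta^2h_1.\]
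Hence, on $U$,
\[|q_j-q_j(\xi)|\leq\frac CW+C\delta h_1|\psi(j-\theta)|,\qquad|\nabla^2q_j|\leq C\big(W^{-2}+\delta^2h_1\big).\]
So (b) holds with $\rho=C(\delta^{-3}W^{-1}+\delta h_1)$, which is small. Here and below, functions are evaluated at $\xi$. Put
\[S=\delta^{-7}W^{-2}+\delta h_1.\]
Altogether, we have shown that
\begin{equation}\label{eq:errors}
\rho^2+\eta\chi+\max_j\sup_U|\nabla^2q_j|\leq C\big(\delta^{-6}W^{-2}+\delta^2h_1\big)=C\delta S.
\end{equation}

\smallskip
\textbf{Step 3: The main term.} Differentiating the identities \eqref{eq:moments} gives
\[\sum_j\partial_iq_j=\partial_ih,\qquad\sum_j(j-i)^2\partial_iq_j=-2(1+h)(i-\theta)\,\partial_i\Theta+\big((i-\theta)^2-\tfrac{53}3\big)\partial_ih.\]
Inserting this into \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:Qexplicit}
Q(\ell)=2(1+h)\beta^2\sum_iq_i(i-\theta)\,\partial_i\Theta+\sum_iq_i\,\partial_ih\,\Big(\ell(e_i)^2+\big(\tfrac{53}3-(i-\theta)^2\big)\beta^2\Big).
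\end{equation}
The first sum equals $\frac23\Theta_y+O(\delta/W)$. It is positive, because $\Theta_y=\Theta_z/W\geq c_0/W$.

Consider the second sum. If $|i-\theta|<4$, then the large bracket is at least $\ell(e_i)^2+\beta^2\geq c|\ell|^2$, and these indices have total weight $\sum q_i\geq1$. All other indices have $q_i=\eta$. Since $\partial_ih_0=\delta^{-7}W^{-2}$, the function $h_0$ contributes at least $c\delta^{-7}W^{-2}|\ell|^2$.

We have $\partial_ih_1=\delta h_1\partial_i\Phi$. If $\Xi(\xi)\geq-c_0$, then \eqref{eq:outflow} shows that $h_1$ contributes at least $c\delta h_1|\ell|^2$. If $\Xi(\xi)<-c_0$, then $h_1\leq e^{-c_0\delta W}\leq W^{-2}$, and the contribution of $h_1$ is negligible compared with that of $h_0$. In both cases,
\[Q(\ell)\geq cS|\ell|^2.\]
Together with \eqref{eq:errors}, this verifies \eqref{eq:criterion} for small $\delta$. So the curvature is positive at every vertex.

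All rates lie between $\eta^2$ and $C$, and all degrees are at most $4J+2$. Multiplying $\mu$ by a large constant makes the graph elliptic and preserves the sign of the curvature.

\smallskip
\textbf{Step 4: The growth.} By (c), every vertex has a neighbor whose first coordinate is smaller by one, namely $\xi-e_{\lfloor\theta\rfloor}$. In the half strip, this neighbor is also adjacent to $\xi+(0,1)$, whenever that point is a vertex. So $G$ is connected. Moreover, every vertex with $x=R\geq0$ is within distance $R$ of the finite set of vertices with $x=0$.

By Lemma \ref{lem:surface}(i), the level $x=R$ of $\Omega$ consists of at least $2^{\tau(R)-1}$ intervals. Each has length at least $c_0W(R)>1$ in the coordinate $y$, so it contains a vertex. Finally, $\tau(R)\geq R/W(R)\geq\frac12\sqrt R/\log R$ for large $R$. This proves the theorem.
\end{proof}

\begin{remark}
The construction needs $\int W^{-2}<\infty$, and it produces about $\int_0^RW^{-1}$ generations within distance $R$. By the Cauchy--Schwarz inequality, it cannot give more than $e^{C\sqrt R}$. The same rate is the known upper bound for the volume growth of steady gradient Ricci solitons \cite{MS}.
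\end{remark}

We leave the following questions open.
\begin{itemize}
\item[(1)] Can the bound in Theorem \ref{thm:growth} be improved to $|B_R(x)|\leq e^{C(\alpha)\sqrt R}$?
\item[(2)] How does the constant $\delta$ in Theorem \ref{thm:connection}(i) depend on $\eps$?
\end{itemize}

\appendix
\section{Explicit calculation of \texorpdfstring{$\Gamma_2$}{Gamma2} on a lattice domain}\label{sec:appendix}
This appendix proves Proposition \ref{prop:lattice}. The constants depend only on $J$.

The letters $a$ and $b$ range over the steps $\pm e_j$. Write $p_{-e_j}(\zeta)=q_j(\zeta)$ and $p_{e_j}(\zeta)=\eta q_j(\zeta+e_j)$ for the rates on the full lattice. The actual rate $\bar p_a(\zeta)$ equals $p_a(\zeta)$ if $\zeta,\zeta+a\in V_0$, and vanishes otherwise. We abbreviate
\[p_a=p_a(\xi),\qquad\bar p_a=\bar p_a(\xi),\qquad\pi_{ab}=p_a\,p_b(\xi+a),\qquad\bar\pi_{ab}=\bar p_a\,\bar p_b(\xi+a).\]
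By (b), we have $|\pi_{ab}-p_ap_b|\leq C\rho\,p_ap_b$.

Let $f$ be a function on $V_0$. Extend it by the value $f(\xi)$ outside $V_0$, and put
\[u_a=f(\xi+a)-f(\xi),\qquad H_{ab}=f(\xi+a+b)-f(\xi)-u_a-u_b.\]
The second difference of $f$ along the path $\xi,\xi+a,\xi+a+b$ is $H_{ab}+u_b-u_a$. Inserting this into \eqref{eq:Gamma2} and using $H_{ab}=H_{ba}$, we obtain
\begin{align}
4\Gamma_2(f)(\xi)={}&\sum_{a,b}\bar\pi_{ab}H_{ab}^2+\sum_{a,b}(\bar\pi_{ab}-\bar\pi_{ba})H_{ab}(u_b-u_a)\notag\\
&+\sum_{a,b}(\bar\pi_{ab}-\bar p_a\bar p_b)(u_b^2-2u_au_b).\label{eq:three}
\end{align}
Denote these three sums by $\cH$, $I_1$ and $I_2$.

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Call the steps $-e_j$ with $|j-\theta|<4$ \emph{strong}, and call all other steps \emph{weak}. A weak step has $p_a\leq C\eta$. By (c), a strong step does not leave $V_0$. Let $j_0=\lfloor\theta\rfloor$. The two \emph{central} steps $-e_{j_0}$ and $-e_{j_0+1}$ are strong, and their rates are at least $c$.

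Let $\ell$ be the linear form with $\ell(b)=u_b$ for both central steps $b$. Put
\[r_a=u_a-\ell(a),\qquad E=\sum_ap_ar_a^2,\qquad N=\sum_ap_au_a^2=2\Gamma(f)(\xi).\]
Then $N\leq2E+C|\ell|^2$.

\smallskip
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:coercive}
E\leq C\cH+C\eta\chi|\ell|^2.
\end{equation}
If $\xi+a\notin V_0$, then $\chi=1$, the step $a$ is weak, and $u_a=0$. So $p_ar_a^2\leq C\eta\chi|\ell|^2$. If $a$ is central, then $r_a=0$. If $a=-b$ with $b$ central, then $r_a=-H_{ba}$ and $\bar\pi_{ba}\geq cp_a$. So $p_ar_a^2\leq C\cH$.

In the remaining case, $\xi+a\in V_0$ and $a=\pm e_j$ with $j\notin\{j_0,j_0+1\}$. Let $a'=\pm e_{j'}$ have the same sign, with $j'$ one step closer to $\theta$. Then $p_{a'}\geq cp_a$, by (a), (b) and the monotonicity of $\varphi$. We can name the central steps $b$ and $b'$ so that $a+b=a'+b'$. By (c), the points $\xi+b$, $\xi+b'$ and $\xi+a+b$ lie in $V_0$. Hence $\bar\pi_{ba}\geq cp_a$ and $\bar\pi_{b'a'}\geq cp_a$. Moreover, $r_a-r_{a'}=H_{b'a'}-H_{ba}$. Thus
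\[p_ar_a^2\leq Cp_{a'}r_{a'}^2+C\cH.\]
Induction on the distance from $j$ to $\{j_0,j_0+1\}$ proves \eqref{eq:coercive}.

\smallskip
\textbf{Step 2.} Call a pair $(a,b)$ \emph{complete} if $\xi+a$, $\xi+b$ and $\xi+a+b$ all lie in $V_0$. For such pairs the bars in \eqref{eq:three} can be omitted. Every other pair satisfies
\begin{equation}\label{eq:incomplete}
p_ap_b(u_a^2+u_b^2)\leq C\eta\chi N.
\end{equation}
This is clear if both steps are weak. Suppose that one of them, say $b$, is strong. Then (c) forces $\xi+a\notin V_0$. So $a$ is weak and $u_a=0$, and \eqref{eq:incomplete} holds again.

Each nonzero term of $I_1$ is bounded in absolute value by
\[\frac14(\bar\pi_{ab}+\bar\pi_{ba})H_{ab}^2+\frac{(\bar\pi_{ab}-\bar\pi_{ba})^2}{\bar\pi_{ab}+\bar\pi_{ba}}\,(u_b-u_a)^2.\]
The fraction is at most $C\rho^2p_ap_b$ for complete pairs, and at most $Cp_ap_b$ for all pairs. With \eqref{eq:incomplete}, this gives
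\begin{equation}\label{eq:I1}
I_1\geq-\tfrac12\cH-C(\rho^2+\eta\chi)N.
\end{equation}

\smallskip
\textbf{Step 3.} By \eqref{eq:incomplete}, omitting all bars changes $I_2$ by at most $C\eta\chi N$. Next we replace each $u_a$ by $\ell(a)$. By the Cauchy--Schwarz inequality, this changes the sum by at most $C\rho(E+\sqrt E\,|\ell|)$. The result is
\[\sum_{a,b}p_a\big(p_b(\xi+a)-p_b(\xi)\big)\big(\ell(b)^2-2\ell(a)\ell(b)\big).\]
Put $M=\max_j\sup_U|\nabla^2q_j|$, $\kappa_{-1}=1$ and $\kappa_1=\eta$. For $a=se_i$ and $b=s'e_j$ with $s,s'\in\{\pm1\}$, Taylor's formula gives
\[p_b(\xi+a)-p_b(\xi)=s\kappa_{s'}\,\partial_iq_j(\xi)+O(M).\]
The left-hand side is $O(\rho)$, and $p_a=\kappa_sq_i(\xi)+O(\rho)$. So, up to an error $O(\rho^2+M)|\ell|^2$, the sum above equals
\[\sum_{i,j}q_i\,\partial_iq_j\sum_{s,s'}\kappa_s\kappa_{s'}\big(s\,\ell(e_j)^2-2s'\ell(e_i)\ell(e_j)\big)=(1-\eta^2)\sum_{i,j}q_i\,\partial_iq_j\,\big(2\ell(e_i)\ell(e_j)-\ell(e_j)^2\big).\]
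Since $\ell(e_j)-\ell(e_i)=(j-i)\beta$, this is $(1-\eta^2)Q(\ell)$.

We now combine this with \eqref{eq:three}, \eqref{eq:coercive} and \eqref{eq:I1}. If $\rho$ and $\eta$ are small, the error terms that contain $E$ are absorbed, and we obtain
\[4\Gamma_2(f)(\xi)\geq cE+(1-\eta^2)Q(\ell)-C(\rho^2+\eta\chi+M)|\ell|^2.\]
Choose the constant in \eqref{eq:criterion} larger than $C/(1-\eta^2)$. Then the right-hand side is at least a positive multiple of $E+|\ell|^2$, with a factor that does not depend on $f$. It is therefore at least a positive multiple of $\Gamma(f)(\xi)$.
\end{proof}

\section{List of notation}\label{sec:notation}
\begin{center}
\begin{tabular}{c|l|c}
Symbol & Meaning & Section\\ \hline
$p_{xy}$, $\alpha$, $D$ & Rates, their lower bound, and the degree bound & \ref{sec:pre}\\
$P_t$ & Heat semigroup & \ref{sec:pre}\\
$g$ & Linear function or $k$-frame & \ref{sec:linear}\\
$d_\eps$ & Metric in which edges with good ends have length $\eps$ & \ref{sec:growth}\\
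$T_t$ & Transport distance between heat kernels for $d_\eps$ & \ref{sec:growth}\\
$\lambda^\sigma$ & Bottom of the spectrum of $-\Delta^\sigma$ & \ref{sec:transitive}\\
$\Omega$, $\Xi$, $\Theta$ & Branching domain, its defining function, and the slope field & \ref{sec:example}\\
$W$, $\varphi$, $\psi$ & Thickness and kernels & \ref{sec:example}\\
$Q$ & Leading part of the curvature on affine functions & \ref{sec:example}
\end{tabular}
\end{center}

\end{document}
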